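\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rn}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\U}{\mathbb U}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The hyperboloidal positive mass theorem]{On the positive mass theorem for hyperboloidal initial data sets in dimensions four to seven: a proof on compact domains}
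\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lundberg's positive mass theorem for asymptotically hyperboloidal initial data in dimensions $4\leq n\leq 7$. The regularized Jang equation is solved on a compact domain and its graph is inserted into a flat torus, where a band width inequality applies. The argument needs neither a density theorem nor a global solution of Jang's equation, and it gives rigidity for $E=0$ without Wang's asymptotics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The positive mass theorem says that the dominant energy condition, a pointwise inequality for an initial data set $(M^n,g,k)$, controls the sign of the total energy, which is read off at infinity. For asymptotically Euclidean data it is due to Schoen and Yau \cite{SY79,SY81} when $n=3$, to Witten \cite{Wit81} for spin manifolds, and to Eichmair \cite{Eic13} when $n\leq7$. Brendle and Wang \cite{BW26a,BW26b} have recently treated all dimensions. Apart from Witten's, these proofs handle $k$ by means of Jang's equation.

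For data asymptotic to the unit hyperboloid of Minkowski space, the first results used spinors \cite{Wan01,CH03,CJL04}. Sakovich \cite{Sak21} carried out the Jang reduction for $n=3$, and Lundberg \cite{Lun23} for $4\leq n\leq7$. Hirsch, Khuri, Lesourd and Zhang \cite{HKLZ26} then reached all dimensions. Their main argument takes Lundberg's analysis of Jang's equation as input. They also give a shorter argument under additional assumptions, which reduces the problem by gluing to the asymptotically Euclidean spacetime theorem. Other reductions by gluing treat the case $k=g$ \cite{CD19,Tsa26} or a special class of three-dimensional ends \cite{OAI26}.

The purpose of this paper is a short and direct proof of the following result.

\begin{theorem}\label{Main}
Let $(M^n,g,k)$, $4\leq n\leq7$, be asymptotically hyperboloidal initial data of type $(\ell,\alpha,\tau,\tau_0)$ with $\ell\geq3$, $0\leq\alpha<1$, $\tau>\frac n2$ and $\tau_0>0$. Suppose that $\mu\geq|J|_g$. Then $E\geq|\vec P|$. If $E=0$, then $(M^n,g)$ embeds isometrically into Minkowski space $\rn^{1,n}$ as an entire spacelike graph with second fundamental form $k$.
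\end{theorem}

This contains the main theorem of \cite{Lun23}, where $\ell\geq6$ and where the case $E=0$ is settled under Wang's asymptotics. To our knowledge, rigidity without that assumption was previously known only if $M^n$ is spin \cite{HJZ24} or $k=g$; see \cite{HKLZ26}.

The proof in \cite{Lun23} starts from the density theorem of Dahl and Sakovich \cite{DS21}. It then constructs barriers at infinity, obtains a Jang graph as a limit of currents, analyses its cylindrical ends, proves that it is asymptotically Euclidean, and deforms it conformally. None of these steps occurs here. We cut $M^n$ along a large sphere, solve the regularized Jang equation inside with zero boundary values, and put the graph in the place of a ball in a flat torus. The scalar curvature created by this gluing has total integral close to $-2(n-1)\omega_{n-1}E$. If $E$ were negative, the result would have positive scalar curvature in a spectral sense, which the topology of the torus forbids. The remainder terms in this argument give rigidity: if $E=0$, they produce a parallel frame of the spacetime tangent bundle along $M^n$. Apart from textbook material, we quote only Theorem \ref{Band}, a spectral form of Gromov's torical band inequality. This statement about compact Riemannian manifolds takes the place that the Riemannian positive mass theorem has in \cite{Lun23}.

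Several ideas are borrowed. The boundary term of the Dirichlet problem is that of Yau \cite{Yau01} and Liu and Yau \cite{LY03}; for limits of quasi-local energy at null infinity see \cite{CWY11}. Keeping the regularizing term, and using that the region where it is large lies far away in the graph metric, is the idea of Brendle and Wang \cite{BW26b}, who combine it with the shielding principle of \cite{LUY24}. Jang graphs are paired with spectral width estimates in the black hole existence theorems of \cite{SY83,HKKZ24}. Closing an end with a torus goes back to Lohkamp \cite{Loh99}, the passage to a cyclic cover is as in Chodosh and Li \cite{CL24}, and the corner is treated in the spirit of Miao \cite{Mia02}. Deducing rigidity from a parallel frame is familiar from the spinor proofs, cf.\ \cite{BC96,Nar10}. What we add is the choice of sphere that replaces the density theorem, the energy estimate obtained in the torus, and the limiting argument for rigidity.

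Section \ref{SecPrelim} fixes notation. The sphere is chosen in Section \ref{SecSphere}, and the Dirichlet problem is solved in Section \ref{SecDirichlet}. Section \ref{SecTorus} contains the energy estimate, from which Theorem \ref{Main} is deduced in Section \ref{SecPMT}. The appendix verifies the Schoen--Yau identity in the form we use.

\section{Preliminaries}\label{SecPrelim}

\subsection{Hyperboloidal data and the mass vector}

An initial data set consists of a connected, orientable, complete Riemannian manifold $(M^n,g)$ without boundary and a symmetric $(0,2)$-tensor $k$. We put
\[
2\mu=\Scal_g-|k|_g^2+(\tr^gk)^2,\qquad J=\diver^g\big(k-(\tr^gk)g\big).
\]
The hyperbolic metric is $b=ds^2+r^2\Omega$, where $r=\sinh s$ and $\Omega$ is the round metric on $\Sph$, whose volume is $\omega_{n-1}$.

\begin{definition}
The data are \emph{asymptotically hyperboloidal of type} $(\ell,\alpha,\tau,\tau_0)$ if $(g,k)\in C^{\ell,\alpha}_{loc}\times C^{\ell-1,\alpha}_{loc}$ and $M^n$ is the union of a compact set and an end $\{r\geq r_0\}\subset\mathbb H^n$ on which
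\[
e=g-b\in C^{\ell,\alpha}_\tau,\qquad \eta=k-g\in C^{\ell-1,\alpha}_\tau,\qquad \mu,J\in C^{\ell-2,\alpha}_{n+\tau_0}.
\]
A subscript $\tau$ means that the H\"older norms on unit balls of $b$ are $O(r^{-\tau})$.
\end{definition}

We take $r_0$ large. After decreasing $\tau$ we may assume that $\tau=\frac n2+6\sigma$ with $0<\sigma<1$, and that
\begin{equation}\label{Decay}
\sum_{j\leq3}|\nabla^je|+\sum_{j\leq2}|\nabla^j\eta|\leq Cr^{-\tau},\qquad |\mu|+|J|\leq Cr^{-2\tau}.
\end{equation}
Here, in the rest of this subsection and in Section \ref{SecSphere}, unmarked norms and operators refer to $b$. With $\pi=\eta-(\tr\eta)b$, define for any function $V$ the $1$-form
\[
\U(V)=V(\diver e-d\tr e)+(\tr e)\,dV-(e+2\pi)(\nabla V,\cdot).
\]
Let $\N$ be the span of $V_0=\sqrt{1+r^2}$ and $V_i=x^i$, the coordinate functions of $\rn^{1,n}$ restricted to the hyperboloid. Its elements satisfy $\Hess V=Vb$.

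\begin{definition}
The \emph{mass functional} on $\N$ and the \emph{mass vector} are\footnote{In \cite{Lun23} the tensor $\pi$ in $\U$ is also denoted by $\eta$; see the computation of the mass vector in Appendix A there.}
\[
\M(V)=\lim_{R\to\infty}\int_{\{r=R\}}\U(V)(\partial_s)\,d\mu^b,\qquad
(E,\vec P)=\frac{(\M(V_0),\dots,\M(V_n))}{2(n-1)\omega_{n-1}}.
\]
\end{definition}

The existence of this limit rests on the following standard computation, cf.\ \cite{CH03,Mic11}. We will need it for functions outside $\N$ as well.

\begin{lemma}\label{Divergence}
We have $|\diver\pi|\leq Cr^{-2\tau}$, and for every smooth function $V$,
\[
|\diver\U(V)|\leq Cr^{-\tau}|\Hess V-Vb|+Cr^{-2\tau}(|V|+|dV|).
\]
\end{lemma}

\begin{proof}
Linearizing at $(b,b)$ gives $J=\diver\pi+O(r^{-2\tau})$ and
\[
2\mu=\diver\diver e-\Delta\tr e+(n-1)\tr e-2\tr\pi+O(r^{-2\tau}).
\]
On the other hand,
\[
\diver\U(V)=V(\diver\diver e-\Delta\tr e)-2(\diver\pi)(\nabla V)+\langle(\tr e)b-e-2\pi,\Hess V\rangle .
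\]
Write $\Hess V=Vb+(\Hess V-Vb)$ and use \eqref{Decay}.
\end{proof}

For $V\in\N$ the divergence is $O(r^{1-2\tau})$, which is integrable. Hence
\begin{equation}\label{Rate}
\int_{\{r=R\}}\U(V_0)(\partial_s)\,d\mu^b=\M(V_0)+O(R^{-12\sigma}),
\end{equation}
and $\M$ may be computed with spheres about any centre. Composing the chart with an isometry of $\mathbb H^n$ preserves \eqref{Decay}, and it replaces $V_0$ by an arbitrary element of
\begin{equation}\label{Unit}
\N_1=\Big\{\sqrt{1+|\mathbf v|^2}\,V_0+\sum_i\mathbf v^iV_i\ :\ \mathbf v\in\rn^n\Big\}.
\end{equation}

\subsection{The Jang operator}

For a function $f$ we write
\begin{gather*}
W=\sqrt{1+|df|_g^2},\qquad w=\frac{\nabla^gf}{W},\qquad \hat g=g+df\otimes df,\\
\hat A=\frac{\Hess^gf}{W},\qquad B=\hat A-k,\qquad q=B(w,\cdot).
\end{gather*}
Then $\hat g^{ij}=g^{ij}-w^iw^j$, $d\mu^{\hat g}=Wd\mu^g$ and $|df|_{\hat g}=|w|_g<1$. The Jang operator is
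\[
\J(f)=\tr^{\hat g}B=\diver^gw-\tr^gk+k(w,w).
\]
From $\nabla_iw^j=\hat g^{jl}\hat A_{il}$, $d\log W=\hat A(w,\cdot)$ and the Ricci identity we get
\begin{equation}\label{Bochner}
(\nabla_ww)^i=\hat g^{ij}\partial_j\log W,\qquad
\diver^g(\nabla_ww)=w(\diver^gw)+|\hat A|^2_{\hat g}+\Ric^g(w,w).
\end{equation}
For arbitrary $f$, with $\J=\J(f)$, the \emph{Schoen--Yau identity} \cite{SY81,BK11} reads
\begin{equation}\label{SY}
\Scal_{\hat g}+2\diver^{\hat g}q-2|q|^2_{\hat g}
=2(\mu-J(w))+|B|^2_{\hat g}+\J^2+2\J\tr^gk+2w(\J).
\end{equation}
It is checked in Appendix \ref{AppSY}.

\subsection{Torical bands}

The next result is a spectral version, proved with $\mu$-bubbles, of an inequality of Gromov \cite{Gro18}. We state it with a slightly weaker constant than in the reference.

\begin{theorem}[{Hirsch--Kazaras--Khuri--Zhang \cite[Theorem 1.3]{HKKZ24}}]\label{Band}
Let $\cB$ be a smooth, compact, connected, oriented Riemannian manifold of dimension $n\leq7$, whose boundary components are divided into two non-empty classes $\partial_\pm\cB$. Suppose that there is a smooth map $\cB\to\mathbb T^{n-1}\times[-1,1]$ of non-zero degree taking $\partial_\pm\cB$ into $\mathbb T^{n-1}\times\{\pm1\}$. Then the first Dirichlet eigenvalue of $-2\Delta+\Scal$ on $\cB$ is at most $40\dist(\partial_-\cB,\partial_+\cB)^{-2}$.
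\end{theorem}

\section{Construction of the boundary sphere}\label{SecSphere}

In this section we choose the hypersurface along which $M^n$ will be cut. From now on $R$ is large, constants $C$ do not depend on $R$, and
\[
\eps=R^{-n/2-\sigma},\qquad\text{so that}\qquad R^{-\tau}\leq\eps,\quad R\eps\to0,\quad R^n\eps^2=R^{-2\sigma}.
\]
Let $S=\{r=R\}=\{s=s_R\}$, with the metric $\gamma_0=R^2\Omega$, and let $c=\coth s_R$, so that $c^2-1=R^{-2}$. Norms, traces and integrals on $S$ refer to $\gamma_0$.

The mean curvature of $S$ in the metric $b$ is $(n-1)c$. Its first variation $\dot H$ in the direction $e$ is given by the usual formula
\[
2\dot H=(d\tr e-\diver e)(\partial_s)-\diver^S\big(e(\partial_s,\cdot)|_{TS}\big)-c\tr^Se .
\]
Put $\dot K=\tr^S\eta=-\pi(\partial_s,\partial_s)$. An integration by parts on $S$ gives, for every $V$,
\begin{equation}\label{Flux}
\int_S\U(V)(\partial_s)=\int_S\Big(-2V\dot H+2\dot K\,\partial_sV+(\partial_sV-cV)\tr^Se-2\pi(\nabla^SV,\partial_s)\Big).
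\end{equation}
The function $\vartheta=\dot H-c\dot K$ is $O(\eps)$ in $C^2(S)$. The constraint equations force it to be a Laplacian, up to an error that is smaller by a factor $R$.

\begin{lemma}\label{Gauge}
There is a smooth function $\xi$ on $S$ with $\|\xi\|_{C^3(S)}\leq C\eps$ and $|\vartheta-\Delta^S\xi|\leq C\eps/R$.
\end{lemma}

\begin{proof}
For $\psi\in C^\infty(\Sph)$ let $[\psi]=|\Hess^\Omega\psi|_\Omega+R^{1/2}|d\psi|_\Omega+R|\psi|$. We first show that
\begin{equation}\label{Weak}
\Big|\int_{\Sph}\vartheta\psi\,d\mu^\Omega\Big|\leq CR^{-n/2-2-2\sigma}\int_{\Sph}[\psi]\,d\mu^\Omega .
\end{equation}
On the annulus $\{R^{1/2}\leq r\leq R\}$ consider the function $V=r\psi$, the $s$-independent vector field $Z=R^{-1}\nabla^\Omega\psi$, and the $1$-form $\U'=\U(V)+2\pi(Z,\cdot)$. On $S$ we have $Z=\nabla^SV$ and $\partial_sV=cV$. By \eqref{Flux}, the flux of $\U'$ through $S$ is therefore $-2R^n\int\vartheta\psi\,d\mu^\Omega$.

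The tensors
\[
\Hess V-Vb=r(\Hess^\Omega\psi+\psi\Omega),\qquad \mathcal L_Zb=2r^2R^{-1}\Hess^\Omega\psi
\]
have $b$-norm at most $Cr^{-1}[\psi]$ on the annulus, and $|V|+|dV|+|Z|\leq CrR^{-1}[\psi]$ there. Since $\diver(\pi(Z,\cdot))=(\diver\pi)(Z)+\frac12\langle\pi,\mathcal L_Zb\rangle$, Lemma \ref{Divergence} gives $|\diver\U'|\leq Cr^{-\tau-1}[\psi]$. On the inner boundary, where $r/R=1/r$, we also have $|\U'|\leq Cr^{-\tau-1}[\psi]$. As $n\geq4$,
\[
r^{n-1}r^{-\tau-1}=r^{n/2-2}\,r^{-6\sigma}\leq R^{n/2-2-3\sigma}
\]
on the annulus, whose width is at most $\log R\leq CR^\sigma$. The divergence theorem now yields \eqref{Weak}.

Let $\xi$ solve $(\Delta^\Omega-R)\xi=R^2\vartheta$, that is,
\begin{equation}\label{Xi}
\Delta^S\xi-R^{-1}\xi=\vartheta .
\end{equation}
We estimate $\xi$ by duality. Let $p=(n-1)/\sigma$, with conjugate exponent $p'$. Given $\phi\in C^\infty(\Sph)$, solve $(\Delta^\Omega-R)\psi=\phi$. The operator $R(R-\Delta^\Omega)^{-1}$ has a positive symmetric kernel of integral one, so $R\|\psi\|_{L^{p'}}\leq\|\phi\|_{L^{p'}}$. The elliptic $L^{p'}$-estimate on the unit sphere then gives $\|\psi\|_{W^{2,p'}}\leq C\|\phi\|_{L^{p'}}$, and interpolation gives $R^{1/2}\|d\psi\|_{L^{p'}}\leq C\|\phi\|_{L^{p'}}$. Hence, by \eqref{Weak},
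\[
\Big|\int\xi\phi\,d\mu^\Omega\Big|=R^2\Big|\int\vartheta\psi\,d\mu^\Omega\Big|\leq CR^{-n/2-2\sigma}\|\phi\|_{L^{p'}} .
\]
It follows that $\|\xi\|_{L^p(S)}=R^\sigma\|\xi\|_{L^p(\Sph)}\leq C\eps$. Interior estimates for \eqref{Xi} on unit balls of $S$ give $\|\xi\|_{C^3(S)}\leq C\eps$. The second assertion now follows from \eqref{Xi}. Finally, we replace $\xi$ by a smooth function sufficiently close to it in $C^3$.
\end{proof}

Let $\Sigma=\{s=s_R+\xi\}$, which we identify with $S$ by radial projection, and let $M_R\subset M^n$ be the compact domain it bounds. Write $\gamma_0+a$ for the metric induced on $\Sigma$ by $g$, and let $\nu$ be the outward $g$-unit normal. Let $H$ be the mean curvature of $\Sigma$ with respect to $g$ and $\nu$, and let $K$ be the trace of $k$ over $T\Sigma$ in the induced metric.

\begin{proposition}\label{Sphere}
For large $R$ we have $H>|K|$, and $\cH=\sqrt{H^2-K^2}$ and $a$ satisfy
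\begin{gather}
\Big|\cH-\frac{n-1}R\Big|+\|a\|_{C^2(S)}\leq C\eps,\label{Pointwise}\\
\int_S\Big(2\Big(\cH-\frac{n-1}R\Big)+\frac{\tr^Sa}R\Big)=-\M(V_0)+O(R^{-2\sigma}).\label{Integral}
\end{gather}
\end{proposition}

\begin{proof}
The unit collar of $S$ has bounded geometry, uniformly in $R$. In it, $\xi$ and $e$ are $O(\eps)$ in $C^3$ and $\eta$ is $O(\eps)$ in $C^2$. So $\|a\|_{C^2}\leq C\eps$, and Taylor expansion gives
\begin{align*}
a&=e|_{TS}+2c\xi\gamma_0+O(\eps^2),\\
H&=(n-1)c+\dot H-\Delta^S\xi-(n-1)R^{-2}\xi+O(\eps^2),\\
K&=n-1+\dot K+O(\eps^2).
\end{align*}
Therefore $H^2-K^2=(n-1)^2R^{-2}+2(n-1)\Theta+O(\eps^2)$, where
\[
\Theta=c\dot H-\dot K-c\Delta^S\xi-(n-1)cR^{-2}\xi=\vartheta-\Delta^S\xi+O(\eps R^{-2}).
\]
By Lemma \ref{Gauge}, $\Theta=O(\eps/R)$. Since $R\eps\to0$, we conclude that $H>|K|$ and
\[
\cH=\frac{n-1}R+R\Theta+O(R\eps^2).
\]
This proves \eqref{Pointwise}. In the integrand of \eqref{Integral} the undifferentiated terms in $\xi$ cancel, leaving
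\[
2R(c\dot H-\dot K)+R^{-1}\tr^Se-2cR\,\Delta^S\xi+O(R\eps^2).
\]
On $S$ we have $V_0=cR$, $\partial_sV_0=R$ and $\partial_sV_0-cV_0=-R^{-1}$. So \eqref{Integral} follows from \eqref{Flux} and \eqref{Rate}.
\end{proof}

\section{A Dirichlet problem for the regularized Jang equation}\label{SecDirichlet}

In this section $R$ is fixed. We assume from here on that $\mu\geq|J|_g$. On a compact domain this inequality is easily made strict.

\begin{lemma}\label{Strict}
On $M_R$, the pair $(g,k)$ is a limit in $C^2\times C^1$ of smooth data satisfying $\mu>|J|$.
\end{lemma}

\begin{proof}
The data $(\tilde g,\tilde k)=(\exp(2\phi)g,\exp(\phi)k)$ have $\tilde J=\exp(-\phi)(J+(n-1)k(\nabla^g\phi,\cdot))$. Together with the conformal change of scalar curvature, this gives
\[
\exp(2\phi)\big(\tilde\mu-|\tilde J|_{\tilde g}\big)\geq\mu-|J|_g-(n-1)\Big(\Delta^g\phi+|k|_g|d\phi|_g+\frac{n-2}2|d\phi|^2_g\Big).
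\]
As $M_R$ is connected and has a boundary, it carries a smooth function $h$ without critical points. Take $\phi=-t\exp(mh)$. If $m$ is large, the last bracket is negative for all small $t>0$. The strict inequality is preserved under smoothing.
\end{proof}

We fix such data $(g_R,k_R)$ within distance $R^{-\tau}$ of $(g,k)$ in $C^2\times C^1$, and so close to it that Proposition \ref{Sphere} holds for them with the constants doubled. Until the end of Section \ref{SecTorus} we denote them by $(g,k)$. The number $\M(V_0)$ always refers to the original data.

The next lemma is well known, see \cite{SY81,AEM11}. We recall the proof.

\begin{lemma}\label{Existence}
For every $\lambda>0$ there is $f\in C^\infty(M_R)$ with $\J(f)=\lambda f$ and $f|_\Sigma=0$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $\J_t$ be the Jang operator of $(g,tk)$, and suppose that $\J_t(f)=\lambda f$ and $f|_\Sigma=0$. The maximum principle gives $\lambda|f|\leq\max|\tr^gk|$.

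Let $d$ be the distance to $\Sigma$. In a collar $\{d\leq d_0\}$ the level sets of $d$ satisfy $H>|K|$, and $\J_t(\pm md)=\mp H-tK+O(m^{-2})$ as $m\to\infty$. Choose $m$ so large that $\J_t(md)<0<\J_t(-md)$ and $\lambda md_0\geq\max|\tr^gk|$. Comparison gives $|f|\leq md$ in the collar, so $|df|_g\leq m$ on $\Sigma$.

At an interior maximum of $W$, \eqref{Bochner} shows that $\nabla_ww=0$ and $\diver^g(\nabla_ww)\leq0$, so that $w(\diver^gw)\leq|\Ric^g|_g$. Differentiating the equation along $w$ at this point gives
\[
\lambda|df|_g^2/W\leq|\Ric^g|_g+n|\nabla^gk|_g .
\]

Thus $f$ is bounded in $C^1$ independently of $t$, and \cite[Theorems 13.7 and 6.6]{GT01} give a bound in a H\"older space $C^{2,\beta}$. The linearized operator has zeroth order coefficient $-\lambda<0$, so it is invertible. As $f=0$ is a solution for $t=0$, the continuity method and elliptic regularity complete the proof.
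\end{proof}

We now choose, in this order, positive numbers $\delta$, $L$ and $\lambda$ with
\begin{equation}\label{Constants}
\delta\leq\eps^2,\quad 2\delta\leq\min_{M_R}(\mu-|J|_g),\qquad L=20\,\delta^{-1/2},\qquad \lambda L\max_{M_R}|\tr^gk|\leq\delta,
\end{equation}
and let $f$ be the corresponding solution. Since $f|_\Sigma=0$, the metrics $\hat g$ and $g$ induce the same metric on $\Sigma$. Let $\hat H$ be the mean curvature of $\Sigma$ in $\hat g$. Define functions $\theta$ and $\theta_0$ on $\Sigma$ by
\[
\nu(f)=\sinh\theta,\qquad (H,K)=\cH\,(\cosh\theta_0,\sinh\theta_0),
\]
and put
\[
\cE(u)=\int_{M_R}\big(|du+uq|^2_{\hat g}+u^2|B|^2_{\hat g}\big)\,d\mu^{\hat g}+\int_\Sigma\cH\,(\theta-\theta_0)^2u^2 .
\]

\begin{proposition}\label{Inside}
If $u$ is Lipschitz on $M_R$ and vanishes where $|f|\geq L$, then
\[
\int_{M_R}\big(2|du|^2_{\hat g}+\Scal_{\hat g}u^2\big)\,d\mu^{\hat g}+2\int_\Sigma(\hat H-\cH)u^2\ \geq\ \cE(u)+2\delta\int_{M_R}u^2\,d\mu^{\hat g}.
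\]
\end{proposition}

\begin{proof}
We have $w(\J)=\lambda|df|_g^2/W\geq0$. So where $|f|\leq L$, \eqref{SY} and \eqref{Constants} give
\[
\Scal_{\hat g}\geq2|q|^2_{\hat g}-2\diver^{\hat g}q+|B|^2_{\hat g}+2\delta .
\]
Multiply by $u^2$ and integrate by parts. With $\hat\nu$ the outward $\hat g$-unit normal, the left hand side in the proposition is at least
\[
\int_{M_R}\big(2|du+uq|^2_{\hat g}+u^2|B|^2_{\hat g}+2\delta u^2\big)\,d\mu^{\hat g}+2\int_\Sigma\big(\hat H-q(\hat\nu)-\cH\big)u^2 .
\]
On $\Sigma$ we have $W=\cosh\theta$, $w=\tanh\theta\,\nu$, $\hat\nu=\nu/W$ and $\hat H=H/W$. The trace of $B$ over $T\Sigma$ is $H\tanh\theta-K$. As $\J(f)=0$ on $\Sigma$, it follows that $B(\hat\nu,\hat\nu)=K-H\tanh\theta$, and so $q(\hat\nu)=\sinh\theta\,(K-H\tanh\theta)$. Hence
\[
\hat H-q(\hat\nu)=H\cosh\theta-K\sinh\theta=\cH\cosh(\theta-\theta_0)\geq\cH+\tfrac12\cH(\theta-\theta_0)^2 .\qedhere
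\]
\end{proof}

\section{The Jang graph in a flat torus}\label{SecTorus}

In this section we close up $(M_R,\hat g)$ and derive the energy estimate. Let $Y$ be the flat torus $\rn^n/(4R\,\mathbb Z)^n$ with the ball $\{\rho<R\}$ removed, where $\rho=|x|$. Fix a smooth $\chi:\rn\to[0,1]$ that equals $1$ near $(-\infty,0]$ and $0$ near $[1,\infty)$. On the shell $\{R\leq\rho\leq R+1\}$ we change the flat metric of $Y$ to
\[
\bar g=d\rho^2+\rho^2\Omega+\bar a,\qquad \bar a=\chi(\rho-R)\,(\rho/R)^2\,a .
\]
Then $\partial Y$ has induced metric $\gamma_0+a$ and mean curvature $(n-1)/R$ with respect to $\partial_\rho$. So $\hat g$ and $\bar g$ fit together to a Lipschitz metric $G$ on the closed orientable manifold $X=M_R\cup_\Sigma Y$. In the rest of this section, integrals refer to $G$ unless they are taken over $S$.

By \eqref{Pointwise}, $\bar a=O(\eps)$ in $C^2$. In terms of flat operators we therefore have
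\[
\Scal_{\bar g}=\diver(\diver\bar a-d\tr\bar a)+O(\eps^2)=O(\eps)
\]
on the shell. At $\rho=R$ we have $(\diver\bar a-d\tr\bar a)(\partial_\rho)=-R^{-1}\tr^Sa$. Hence $\int_Y\Scal_{\bar g}=\int_SR^{-1}\tr^Sa+O(R^{n-1}\eps^2)$. By \eqref{Integral}, the functional
\[
I(\phi)=\int_Y\Scal_{\bar g}\phi+2\int_\Sigma\Big(\cH-\frac{n-1}R\Big)\phi
\]
satisfies
\begin{equation}\label{Total}
I(1)=-\M(V_0)+O(R^{-2\sigma}).
\end{equation}

The quadratic form of $-2\Delta+\Scal$ on $X$, including the contribution of the corner, is
\[
Q(u)=\int_{X\setminus\Sigma}\big(2|du|^2+\Scal_Gu^2\big)+2\int_\Sigma\Big(\hat H-\frac{n-1}R\Big)u^2 .
\]
We extend $f$ by zero to $X$. It is $1$-Lipschitz with respect to $G$.

\begin{lemma}\label{Test}
There is a Lipschitz function $u\geq0$ on $X$, not identically zero, that vanishes where $|f|\geq L$ and satisfies $Q(u)\leq\delta\int_Xu^2$.
\end{lemma}

\begin{proof}
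We first smooth the corner. In this proof, constants $C'$ and $O$-terms may depend on $R$ and $f$, but not on the smoothing parameter $\iota$. Use the signed distance $t$ from $\Sigma$, positive in $Y$, as a coordinate. Then $G=dt^2+\gamma^\pm_t$ for $\pm t\geq0$, with $\gamma_0^-=\gamma_0^+$. Extend $\gamma^-_t$ smoothly to small $t>0$. Let $G_\iota$ be the smooth metric equal to
\[
dt^2+\chi(t/\iota)\,\gamma^-_t+\big(1-\chi(t/\iota)\big)\gamma^+_t
\]
on $\{0\leq t\leq\iota\}$ and to $G$ elsewhere. The difference $\gamma_t^--\gamma_t^+$ and its tangential derivatives are $O(t)$. So $G_\iota-G=O(\iota)$, and the level sets of $t$ have bounded intrinsic curvature and second fundamental form. In terms of their mean curvature $H_t$ we thus have
\[
\Scal_{G_\iota}=-2\partial_tH_t+O(1),\qquad H_0=\hat H,\qquad H_\iota=\frac{n-1}R+O(\iota).
\]
Integrate $\partial_t(H_t-H_\iota)\,u^2$ by parts in $t$, and use the trace estimate $\int_{\{0<t<\iota\}}u^2\leq C'\iota\|u\|^2_{H^1}$. This shows that the quadratic form $Q_\iota$ of $-2\Delta+\Scal$ in the metric $G_\iota$ satisfies
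\begin{equation}\label{Close}
|Q_\iota(u)-Q(u)|\leq C'\sqrt\iota\,\|u\|^2_{H^1}\qquad\text{for all }u\in H^1(X).
\end{equation}

Choose $L'\in(L/2,L)$ such that $\pm L'$ are regular values of $f$. Let $X'$ be the component of $\{|f|\leq L'\}$ containing $Y$; its boundary may be empty. Let $\Lambda$ be the first Dirichlet eigenvalue of $-2\Delta+\Scal$ on $(X',G_\iota)$, and let $u$ be a positive eigenfunction, extended by zero to $X$.

Cut $X'$ along the flat torus $\{x^n=\pm2R\}\subset Y$ and join $m$ copies end to end. Call the result $\cB$. Let $\partial_-\cB$ be the torus at the start of the chain, and $\partial_+\cB$ the rest of the boundary. The inclusion of $Y$ in the torus extends to a map on $X$ that sends $M_R$ into the removed ball. After smoothing, its first $n-1$ components define a map $\cB\to\mathbb T^{n-1}$ that is the identity on $\partial_-\cB$. Paired with a function $\cB\to[-1,1]$ equal to $\pm1$ on $\partial_\pm\cB$, it gives a map of degree $\pm1$ as in Theorem \ref{Band}.

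The metric was changed only where $f=0$, so $f$ is still $1$-Lipschitz. Hence every copy of $\partial X'$ has distance at least $L'$ from $\partial_-\cB$. For large $m$ the same is true of the torus at the end of the chain. The lift of $u$ solves $(-2\Delta+\Scal)u=\Lambda u$ and is positive in the interior of $\cB$, so the first Dirichlet eigenvalue of $\cB$ is at least $\Lambda$. Theorem \ref{Band} gives
\[
\Lambda\leq160L^{-2}=2\delta/5 .
\]

For small $\iota$ we therefore have $Q_\iota(u)\leq\frac\delta2\int_Xu^2$. The trace inequality on $\Sigma$ gives $\|u\|^2_{H^1}\leq Q(u)+C'\int_Xu^2$. Inserting both into \eqref{Close}, we obtain $Q(u)\leq\delta\int_Xu^2$ once $\iota$ is small enough.
\end{proof}

\begin{proposition}\label{Energy}
For every large $R$ there is a Lipschitz function $u\geq0$ on $M_R$ with
\[
\cE(u)+\frac1{CR}\int_\Sigma(u-1)^2\leq\M(V_0)+CR^{-2\sigma}.
\]
\end{proposition}

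\begin{proof}
Take $u$ from Lemma \ref{Test}. Let $\bar u$ be its mean over $Y$, and let $\cD=\int_Y|du|^2$. Proposition \ref{Inside} and the inequality $Q(u)\leq\delta\int_Xu^2$ give
\begin{equation}\label{Combined}
\cE(u)+\delta\int_{M_R}u^2+2\cD\leq-I(u^2)+\delta\int_Yu^2 .
\end{equation}
Since $\bar g$ is uniformly equivalent to the flat metric, the Poincar\'e and trace inequalities, scaled by $R$, read
\begin{equation}\label{Poincare}
\int_Y(u-\bar u)^2\leq CR^2\cD,\qquad \int_{\{\rho=t\}}(u-\bar u)^2\leq CR\,\cD\quad\text{for }R\leq t\leq R+1 .
\end{equation}
The coefficients of $I$ are $O(\eps)$ and are supported in the shell. Writing $u^2-\bar u^2=(u-\bar u)^2+2\bar u(u-\bar u)$, and recalling that $\delta\leq\eps^2$, we get
\begin{align*}
|I(u^2)-\bar u^2I(1)|+\delta\int_Yu^2&\leq C\eps\big(R\cD+\bar uR^{n/2}\cD^{1/2}\big)+C\eps^2\big(R^2\cD+R^n\bar u^2\big)\\
&\leq\cD+CR^{-2\sigma}\bar u^2
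\end{align*}
for large $R$. By \eqref{Total}, inequality \eqref{Combined} becomes
\[
\cE(u)+\delta\int_{M_R}u^2+\cD\leq\big(\M(V_0)+CR^{-2\sigma}\big)\bar u^2 .
\]
If $\bar u=0$, this forces $u\equiv0$. So we may normalize $\bar u=1$, and the claim follows from \eqref{Poincare} with $t=R$.
\end{proof}

\section{The positive mass theorem}\label{SecPMT}

In this section we deduce the two parts of Theorem \ref{Main} from Proposition \ref{Energy}. We write $(g,k)$ for the original data again.

\subsection{Positivity}

\begin{theorem}\label{Positivity}
Under the hypotheses of Theorem \ref{Main}, $E\geq|\vec P|$.
\end{theorem}

\begin{proof}
Letting $R\to\infty$ in Proposition \ref{Energy} gives $\M(V_0)\geq0$. By a change of chart, $\M\geq0$ on the set $\N_1$ in \eqref{Unit}. This says that $\sqrt{1+|\mathbf v|^2}\,E+\mathbf v\cdot\vec P\geq0$ for all $\mathbf v\in\rn^n$, which is equivalent to $E\geq|\vec P|$.
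\end{proof}

\subsection{Rigidity}

Equip the bundle $\rn\oplus TM^n$ with the Lorentzian metric and the metric connection
\begin{align*}
\langle(N,Z),(N,Z)\rangle&=-N^2+|Z|_g^2,\\
D_v(N,Z)&=\big(v(N)-k(v,Z),\ \nabla^g_vZ-Nk(v,\cdot)^\sharp\big).
\end{align*}
We write $|\cdot|$ for the Lorentzian length of a spacelike vector, and $\|(N,Z)\|^2=N^2+|Z|_g^2$. In each fibre the future unit timelike vectors form a hyperbolic space, with $\cosh\dist(T,T')=-\langle T,T'\rangle$. Parallel transport preserves this distance. So any two such sections satisfy, almost everywhere,
\begin{equation}\label{DistLip}
|v(\dist(T,T'))|\leq|D_vT|+|D_vT'| .
\end{equation}
A function $\phi$ determines the future unit timelike section $T_\phi=\big((1+|d\phi|^2_g)^{1/2},\nabla^g\phi\big)$.

\begin{proposition}\label{Parallel}
If $\M(V_0)=0$, then there is a $D$-parallel future unit timelike section $\Xi$ on $M^n$ with $\dist(\Xi,T_{V_0})\to0$ at infinity.
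\end{proposition}

\begin{proof}
For each large $R$ take $f$ from Section \ref{SecDirichlet} and $u$ from Proposition \ref{Energy}. We obtain $\Xi$ as a limit of the sections $T_f$. Before the limit is taken, all objects on $M_R$ are formed with $(g_R,k_R)$. These data converge to $(g,k)$ in $C^2_{loc}\times C^1_{loc}$, and they differ from $(b,b)$ by $O(r^{-\tau})$ in $C^1$, uniformly in $R$.

Define $F\geq0$ by $F^2=W(|du+uq|^2_{\hat g}+u^2|B|^2_{\hat g})$. As $\cH\geq1/R$, Proposition \ref{Energy} gives
\begin{equation}\label{Small}
\int_{M_R}F^2\,d\mu^g\leq CR^{-2\sigma},\qquad \int_\Sigma\big((u-1)^2+u^2(\theta-\theta_0)^2\big)\leq CR .
\end{equation}
By definition of $D$ we have $D_vT_f=W\big(q(v),B(v,\cdot)^\sharp\big)$, and hence $|D_vT_f|=W|B(v,\cdot)|_{\hat g}$. Vectors of $g$-length at most $1$, such as $w$, have $\hat g$-length at most $W$. For $|v|_g=1$ it follows that
\begin{equation}\label{Derivatives}
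|v(u)|+u|q(v)|+u|D_vT_f|\leq CW^{3/2}F,\qquad u\|D_vT_f\|\leq CW^{5/2}F .
\end{equation}

\emph{Step 1: control in the end.} On $M_R\cap\{r\geq r_0\}$ consider the Lipschitz function
\[
z=\min\big\{\tfrac12,\ |u-1|+\dist(T_f,T_{V_0})\big\}.
\]
On $\Sigma$ we have $T_f=(\cosh\theta,\sinh\theta\,\nu)$ and $T_{V_0}=(\cosh\theta_1,\sinh\theta_1\,\nu_1)$, where $\sinh\theta_1=R(1+O(\eps))$ and $\nu_1=\nu+O(\eps)$ is a unit vector. Moreover $\sinh\theta_0=K/\cH=R(1+O(R\eps))$ by \eqref{Pointwise}. Thus $\dist(T_f,T_{V_0})\leq|\theta-\theta_0|+CR\eps$, and so
\[
z\leq|u-1|+2u|\theta-\theta_0|+CR\eps\qquad\text{on }\Sigma.
\]
The area of $\Sigma$ is comparable to $R^{n-1}$. So \eqref{Small} shows that $z|_\Sigma\to0$ in $L^2(\Sph)$ as $R\to\infty$.

Where $z<\frac12$, we have $u>\frac12$ and $W=\cosh\dist(T_f,(1,0))\leq Cr$. Also, since $\Hess^bV_0=V_0b$, for $|v|_g=1$ we have
\[
|D_vT_{V_0}|\leq\big|\Hess^gV_0-(1+|dV_0|_g^2)^{1/2}k\big|_g\leq Cr^{1-\tau}.
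\]
By \eqref{DistLip} and \eqref{Derivatives}, $|\partial_sz|\leq Cr^{3/2}F+Cr^{1-\tau}$ almost everywhere. We integrate this along the ray from a point $(s,y)$, $y\in\Sph$, out to $\Sigma$. As $n\geq4$, we have $\int r^{4-n}ds\leq C\log R$. The Cauchy--Schwarz inequality gives, for almost every $y$,
\begin{equation}\label{Ray}
z(s,y)\leq Cr^{1-\tau}+\zeta_R(y),\qquad \zeta_R=z|_\Sigma+C\Big(\log R\int F^2r^{n-1}ds\Big)^{1/2}.
\end{equation}
Here the integral runs over the whole ray from $\{r=r_0\}$ to $\Sigma$. By \eqref{Small}, $\zeta_R\to0$ in $L^2(\Sph)$. We pass to a sequence $R\to\infty$ along which $\zeta_R\to0$ almost everywhere.

\emph{Step 2: the limit.} The sections $\Phi_R=\min\{u,1\}W^{-3}T_f$ are uniformly bounded. From $d\log W=q+k(w,\cdot)$ and \eqref{Derivatives} we get
\[
\|D_v\Phi_R+3k(w,v)\Phi_R\|\leq CF\qquad\text{for }|v|_g=1 .
\]
By \eqref{Small}, the $\Phi_R$ are bounded in $H^1_{loc}(M^n)$. Along a subsequence they converge to a section $\Phi$, weakly in $H^1_{loc}$, strongly in $L^2_{loc}$ and almost everywhere. We may also assume that the bounded $1$-forms $3k(w,\cdot)$ converge weakly in $L^2_{loc}$ to a bounded $1$-form $\beta$. In the limit,
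\[
D\Phi=-\beta\otimes\Phi .
\]
So $\Phi$ is locally Lipschitz, and $\kappa=-\langle\Phi,\Phi\rangle\geq0$ satisfies $d\kappa=-2\kappa\beta$.

By \eqref{Ray}, at almost every point with $r$ large we eventually have $z<\frac12$. At such a point $-\langle\Phi_R,\Phi_R\rangle=\min\{u,1\}^2W^{-6}\geq r^{-6}/C$, and so $\kappa>0$. Since $M^n$ is connected, Gronwall's inequality shows that $\kappa>0$ everywhere. The section $\Xi=\kappa^{-1/2}\Phi$ is then parallel, and $T_f\to\Xi$ almost everywhere. Passing to the limit in \eqref{Ray} gives $\dist(\Xi,T_{V_0})\leq Cr^{1-\tau}$ for large $r$.
\end{proof}

\begin{theorem}\label{Rigidity}
Under the hypotheses of Theorem \ref{Main}, if $E=0$, then $(M^n,g)$ is isometric to an entire spacelike graph in $\rn^{1,n}$ with second fundamental form $k$.
\end{theorem}

\begin{proof}
By Theorem \ref{Positivity}, $\vec P=0$, so $\M$ vanishes identically. After a change of chart, Proposition \ref{Parallel} provides for each $V\in\N_1$ a parallel section $\Xi_V$ with $\dist(\Xi_V,T_V)\to0$ at infinity. For $V,V'\in\N_1$ we have
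\[
\langle T_V,T_{V'}\rangle=-VV'+b(\nabla^bV,\nabla^bV')+O(r^{2-\tau}).
\]
The first two terms add up to the Minkowski product of the coefficient vectors of $V$ and $V'$ in \eqref{Unit}. Since $\tau>2$, the constant $\langle\Xi_V,\Xi_{V'}\rangle$ equals this product. Thus $n+1$ linearly independent elements of $\N_1$ give sections with invertible Gram matrix. Taking constant linear combinations, we obtain a parallel orthonormal frame $(N_A,Z_A)$, $A=0,\dots,n$, whose zeroth member is future timelike.

The equation $D(N_A,Z_A)=0$ shows that the frame is $C^2$ and that $\nabla^gZ_A^\flat=N_Ak$ is symmetric. On the universal cover $\tilde M$ we may therefore write $Z_A^\flat=dx_A$. Taking products with the frame is a linear isometry from each fibre to $\rn^{1,n}$. It sends $(0,v)$ to $dx(v)$ and $(-1,0)$ to $N=(N_0,\dots,N_n)$. So $x=(x_0,\dots,x_n)$ is an isometric immersion into $\rn^{1,n}$ with future unit normal $N$. As $\Hess^gx=kN$, its second fundamental form is $k$.

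The map $(x_1,\dots,x_n)$ pulls the Euclidean metric back to the complete metric $g+dx_0^2$. It is thus a covering of $\rn^n$, hence a diffeomorphism, and $x$ embeds $\tilde M$ as an entire graph. Finally, the end of $M^n$ is simply connected, so it lifts to $|\pi_1(M^n)|$ distinct ends of $\tilde M\cong\rn^n$. As $\rn^n$ has only one end, $\tilde M=M^n$.
\end{proof}

Theorems \ref{Positivity} and \ref{Rigidity} together prove Theorem \ref{Main}.

\appendix

\section{Computation of the Schoen--Yau identity}\label{AppSY}

We verify \eqref{SY}. Here norms and inner products refer to $\hat g$, and we put $h=\diver^gw$ and $\omega=k(w,\cdot)$. By \eqref{Bochner}, the vector field $\hat g$-dual to $q$ is $Z=\nabla_ww-\omega^\sharp+k(w,w)w$, where $\sharp$ refers to $g$. Since $d\mu^{\hat g}=Wd\mu^g$ and $d\log W=q+\omega$,
\[
\diver^{\hat g}q-|q|^2=\diver^gZ+\langle q,\omega\rangle .
\]
From $\nabla_iw^j=\hat g^{jl}\hat A_{il}$ and $g^{ij}=\hat g^{ij}+w^iw^j$ we get
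\[
\diver^g\omega=J(w)+w(\tr^gk)+\langle k,\hat A\rangle+\langle\omega,q+\omega\rangle .
\]
Together with \eqref{Bochner} and $\J=h-\tr^gk+k(w,w)$, this yields
\[
\diver^{\hat g}q-|q|^2=w(\J)+|\hat A|^2+\Ric^g(w,w)-J(w)-\langle k,\hat A\rangle-|\omega|^2+h\,k(w,w).
\]
The Gauss equation for the graph of $f$ in $M^n\times\rn$ and the definition of $\mu$ give
\begin{align*}
\Scal_{\hat g}&=\Scal_g-2\Ric^g(w,w)+h^2-|\hat A|^2,\\
\Scal_g&=2\mu+|k|^2+2|\omega|^2+k(w,w)^2-(\tr^gk)^2 .
\end{align*}
Hence the left hand side of \eqref{SY} equals
\[
2(\mu-J(w))+|\hat A-k|^2+2w(\J)+\big(h+k(w,w)\big)^2-(\tr^gk)^2 .
\]
Since $h+k(w,w)=\J+\tr^gk$, this is the right hand side of \eqref{SY}.

\end{document}
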